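\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of a theorem of Kahn on positive association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A,\B,\cC$ be increasing events determined by finitely many
independent bits, with $\A$ of positive probability. Kahn proved that if
$\A\cap\B$ is independent of $\cC$, and $\A\cap\cC$ of $\B$, then $\B$ is
independent of $\cC$. We give a direct proof of a few lines. The point is
that $\A$ can be forced to occur using only bits on which $\B$ does not
depend.
\end{abstract}

\maketitle

\section{Introduction}

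Steif asked whether positive association of finitely many bits can always
be explained by writing them as increasing functions of finitely many
independent bits. Kahn \cite{Kahn} showed that it cannot, by means of a
theorem on three increasing events. This note gives a simpler proof of
that theorem.

\mn
\emph{Background.}
We identify points of $\{0,1\}^n$ with subsets of $[n]=\{1,\ldots,n\}$.
An event is \emph{increasing} if it is closed under taking supersets.
Intersections of events are written as products, and $\A\perp\B$ means
that $\A$ and $\B$ are independent.

A probability measure $\mu$ on $\{0,1\}^n$ is \emph{positively
associated} (PA) if
\[
\mu(\A\B)\ge\mu(\A)\mu(\B)\quad\text{for all increasing }\A,\B.
\]
By Harris' Inequality \cite{Harris}, every product measure has this
property.

\mn
\emph{Underlying independents.}
Following \cite{Kahn}, call $\mu$ \emph{FUI} (``finitely many underlying
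independents'') if it is the law of $F(Y_1,\ldots,Y_m)$ for some
independent Bernoulli variables $Y_1,\ldots,Y_m$ and some order-preserving
$F:\{0,1\}^m\to\{0,1\}^n$. Such measures inherit positive association from
product measures. They also obey the following further restriction, which
is the result we will prove.

\begin{thm}[{Kahn \cite[Theorem 2]{Kahn}}]\label{main}
Let $\mu$ be FUI, and let $\A,\B,\cC$ be increasing events with
$\mu(\A)>0$. If $\A\B\perp\cC$ and $\A\cC\perp\B$, then $\B\perp\cC$.
\end{thm}

We recall how Kahn used this to settle Steif's question.

\begin{cor}[\cite{Kahn}]\label{steif}
Some PA measure is not FUI.
\end{cor}

\begin{proof}
Let $S$ be the set of fixed points of a uniformly random permutation of
$[3]$. Its law is PA by a theorem of Doyle, Fishburn and Shepp \cite{DFS}.
Let $\A,\B,\cC$ be the events that $S$ meets $\{1,2\}$, $\{1,3\}$,
$\{2,3\}$ respectively. Each has probability $1/2$, any two occur together
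with probability $1/3$, and all three with probability $1/6$. Since
$\frac16=\frac13\cdot\frac12$ while $\frac13\ne\frac12\cdot\frac12$,
Theorem~\ref{main} shows that the law of $S$ is not FUI.
\end{proof}

Gladkov \cite{Gladkov} later strengthened Corollary~\ref{steif} by a
different route: a new correlation inequality shows that the same law is
not even a limit of FUI measures.

\mn
\emph{Sahi's Conjecture.}
With $\Cov(\D,\E)=\mu(\D\E)-\mu(\D)\mu(\E)$, the three-event case of a
conjecture of Sahi \cite{Sahi} asserts that
\[
\Cov(\A\B,\cC)+\Cov(\A\cC,\B)\ \ge\ \mu(\A)\Cov(\B,\cC)
\]
for increasing events under a product measure. As Kahn observed, this and
Harris' Inequality would imply Theorem~\ref{main}. Our argument, like his,
concerns only the case in which the left side vanishes.

\mn
\emph{Earlier proofs.}
The only earlier proofs of Theorem~\ref{main} that we know are the two in
\cite{Kahn}. Both start from the criterion \eqref{crit} below and argue by
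contradiction. The first makes two successive extremal choices among the
minimal members of the events. The second divides the coordinates into four
classes, reduces to $\A\subseteq\B\cup\cC$, proves two auxiliary
observations, and ends with an extremal choice in $\A$.

We start from the same criterion, and our argument is closest to Kahn's
second. The set $W$ of coordinates that do not affect $\B$ occurs there as
$K\cup L$, and his Observation~2 already uses the device of adjoining it to
a configuration. What we add is that \emph{$W$ itself belongs to $\A$}.
This exhibits $\B$ as a restriction of $\A\B$ and finishes the proof at
once, with no modification of $\A$ and no extremal choice.

\section{Proof}

It is enough to prove Theorem~\ref{main} for a product measure giving
positive mass to every point. Indeed, in the definition of FUI we may
replace any almost surely constant $Y_j$ by its value, so that the
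remaining $Y_j$ have such a law. Taking preimages under $F$ then preserves
intersections, probabilities and the property of being increasing. From now
on, $\mu$ is a product measure of this kind on $\{0,1\}^n$.

As in \cite{Kahn}, a coordinate $i$ \emph{affects} an increasing event $\D$
if there is a set $X\notin\D$ with $X\cup\{i\}\in\D$, and $Z(\D)$ denotes
the set of such coordinates. Adding or deleting elements outside $Z(\D)$
never changes membership in $\D$. We need the familiar equality case of
Harris' Inequality:\footnote{For uniform measure see \cite{MR,Talagrand};
for history and generalizations see \cite{CP}. The verification given here
is the usual inductive step for Harris' Inequality. In fact \eqref{step},
with $d_1\ge d_0$ and $e_1\ge e_0$, proves that inequality by induction on
$n$, so the proof of Theorem~\ref{main} needs no outside result.}
for increasing $\D$ and $\E$,
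\begin{equation}\label{crit}
\D\perp\E\iff Z(\D)\cap Z(\E)=\emptyset .
\end{equation}

To verify this, note first that events determined by disjoint sets of
coordinates are independent. Conversely, suppose $i$ affects both events.
Let $p\in(0,1)$ be the probability that coordinate $i$ equals $1$, and let
$d_t,e_t$ be the probabilities of $\D,\E$ given that it equals $t$. Then
\[
d_1-d_0=\mu\{X: X\cup\{i\}\in\D,\ X\setminus\{i\}\notin\D\}>0,
\]
and likewise $e_1-e_0>0$. Harris' Inequality for the two conditional
measures gives
\begin{equation}\label{step}
\begin{split}
\mu(\D\E)&\ge p\,d_1e_1+(1-p)\,d_0e_0\\
&=\mu(\D)\mu(\E)+p(1-p)(d_1-d_0)(e_1-e_0),
\end{split}
\end{equation}
so $\D$ and $\E$ are dependent. This proves \eqref{crit}.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We may assume $\cC\ne\emptyset$, since otherwise the conclusion is trivial.
As $\A$ is also nonempty, $[n]\in\A\cC$. Put
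\[
W=[n]\setminus Z(\B).
\]
Since $\A\cC\perp\B$, \eqref{crit} lets us delete the elements of $Z(\B)$
from $[n]$ without leaving $\A\cC$. In particular $W\in\A$. Hence, for
every $X\subseteq[n]$,
\[
X\in\B\iff X\cup W\in\B\iff X\cup W\in\A\B,
\]
the first equivalence because $W$ misses $Z(\B)$, and the second because
$\A$ is increasing. So if $X$ witnesses that $i$ affects $\B$, then
$X\cup W$ witnesses that $i$ affects $\A\B$. That is,
$Z(\B)\subseteq Z(\A\B)$. Finally, $\A\B\perp\cC$ and \eqref{crit} give
\[
Z(\B)\cap Z(\cC)\subseteq Z(\A\B)\cap Z(\cC)=\emptyset,
\]
and therefore $\B\perp\cC$.
\end{proof}

\end{document}
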